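# The Plateau of Quark and Gluon Jet Energy Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo studies find that the ratio of quark to gluon jet energy loss levels off well above $C_F/C_A$. We compute this plateau in the resummed theory of jet quenching, keeping the complete splitting functions, energy conservation and flavour conversion. At fixed coupling, in a scale-invariant medium, the loss grows as $E^\gamma$ and the ratio converges to a closed-form function $X(\gamma)$. The coupling and the medium enter only through $\gamma$, and the single-parton colour factors drop out. With running coupling and a power-law parton loss we obtain the exact limit. With a colour-coherence angle and a saturating parton loss, the ratio returns to $C_F/C_A$ along the same curve $X$. We also show that selecting the leading jet raises the plateau as the jet radius decreases, by an amount that agrees with published JEWEL results.

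## 1. Introduction

A fast parton in a weakly coupled plasma loses energy in proportion to its colour charge, so that

$$
\frac{\Delta E_q}{\Delta E_g}=\frac{C_F}{C_A}=\frac49 . \tag{1}
$$

Jets do not follow this Casimir scaling. In JEWEL $Z$+jet events, Apolinário, Barata and Milhano [1] found that the ratio levels off at large $p_T$, at values from $0.668$ for $R=0.5$ to $0.732$ for $R=0.2$. They later saw a similar plateau in the hybrid model, although its single-parton ratio is $(4/9)^{1/3}$ [2].

The loss of a jet is a sum over the partons that the medium resolves. If soft gluons dominate the sum, Eq. (1) holds, because their number is proportional to the initial Casimir. If every parton loses the same fraction of its energy, the ratio is 1. In the first case the loss grows more slowly than any power of the jet energy $E$, and in the second it grows linearly. This suggests that the ratio is controlled by the exponent in $\Delta E\propto E^\gamma$.

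We address two questions. What fixes the height of the plateau, and when does it survive as $E\to\infty$? And why does it rise as $R$ decreases?

The ratio has been studied with generators [1–3] and with data [4–7], without agreement on its value. The evolution equation for multi-parton quenching [8–10] has been solved numerically or in the double-logarithmic approximation; see also [11, 12]. Departures from Eq. (1) are known for the purely medium-induced cascade [13] and for vacuum out-of-cone radiation [14, 15].

The closest analytic work concerns multiplicities. Dremin and Hwa [16] found a power-law solution of the fixed-coupling multiplicity equations, and the eigenvector used below is the one in their solution. Spousta [4] noticed that his fitted colour factor resembles the multiplicity ratio. We prove that the energy loss is attracted to this eigenvector for a whole class of media, and we derive the effects of running coupling, colour coherence and leading-jet selection. To our knowledge the plateau has not been calculated before.

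## 2. Analysis details

We take three colours and $3\le n_f\le6$. The density of a daughter $j$ with energy fraction $z$ in a parent $i$ is $P_{ij}(z)$, where the **first index is the parent**:

$$
P_{qq}=C_F\frac{1+z^2}{1-z},\qquad P_{qg}=C_F\frac{1+(1-z)^2}{z},\qquad P_{gq}=n_f\left[z^2+(1-z)^2\right],
$$

$$
P_{gg}=2C_A\left[\frac z{1-z}+\frac{1-z}z+z(1-z)\right].
$$

The coupling $a=\alpha_s/\pi$ is either fixed or runs at one loop:

$$
a(k_T)=\frac{1}{b\,\max\{1,\ln(k_T/\Lambda)\}},\qquad b=\frac{33-2n_f}{6}.
$$

**The medium.** A vacuum-like splitting at angle $\theta$, whose softer daughter has energy $\omega$, is resolved if

$$
\theta>\theta_r(\omega)=\max\{(\omega_0/\omega)^\kappa,\ \theta_c\},\qquad 0<\kappa\le1,\quad 0\le\theta_c<R .
$$

The weak-coupling condition [9, 11] is $\kappa=3/4$, with $\theta_c$ the coherence angle. A formation-time cut has $\kappa=1/2$, and a transverse-momentum cut [12] has $\kappa=1$.

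Each final resolved parton independently loses part of its energy $\omega$ out of the cone. Its mean loss $e_i(\omega)$ is any positive, locally Lipschitz function, at most $\omega$, with

$$
e_i(\omega)=c_i\,\omega^\sigma\left[1+O(\omega^{-\rho})\right],\qquad 0\le\sigma<1,\quad \rho>0 .
$$

The constants $c_q,c_g>0$ are arbitrary and may depend on $R$, which is held fixed.

**The evolution.** Let $\varepsilon_i(E,\theta)$ be the mean loss of a parton that may branch at angles below $\theta$. Set $y=\ln\theta$ and $A(\omega,\theta)=a(\omega\theta)\,\Theta(\theta-\theta_r(\omega))$. Then

$$
\partial_y\varepsilon_i=(L\varepsilon)_i\equiv\sum_j\int_0^{1/2}\!dz\,A(zE,\theta)P_{ij}(z)\,G_{ij}(z), \tag{2}
$$

$$
G_{ij}(z)=\varepsilon_j(zE,\theta)+\varepsilon_k((1-z)E,\theta)-\varepsilon_i(E,\theta),
$$

with $\varepsilon_i=e_i(E)$ for $\theta\le\theta_r(E)$. Here $k$ is the flavour of the harder daughter, fixed by $i$ and $j$. With $z_<=\min(z,1-z)$, an equivalent form is

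$$
(L\varepsilon)_i=\sum_j\int_0^1\!dz\,A(z_<E,\theta)P_{ij}(z)\left[\varepsilon_j(zE,\theta)-z\,\varepsilon_i(E,\theta)\right]. \tag{3}
$$

This is the first moment of the quenching-weight equation of [8, 9], with the scales set by $z_<$ instead of $z(1-z)$. We study the ratio

$$
x(E)=\varepsilon_q(E,R)/\varepsilon_g(E,R),
$$

and add the leading-jet selection of [1] in Section 4.4.

**Comparison principle.** Define $\omega_*$ by $\theta_r(\omega_*)=R$. Equation (2) closes on the region $\mathcal D=\{\theta_r(E)\le\theta\le R\}$, where $E\ge\omega_*$. Suppose that

$$
(\partial_y-L)\chi\ge|(\partial_y-L)\phi|\ \text{ in }\mathcal D,\qquad \chi\ge|\phi|\ \text{ at }\theta=\theta_r(E).
$$

Then $\chi\ge|\phi|$ in $\mathcal D$. To see this, exponentiate the virtual term. The resulting integral equations for $\chi\pm\phi$ have non-negative kernels and sources. Their iteration terminates, because each branching lowers the energy by at least $\omega_*$.

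Below, $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants independent of $E$ and $\theta$.

## 3. Vacuum Scaling

If all splittings are resolved and $a$ is fixed, $L$ acts on the power $E^\gamma$ as $a\Gamma(\gamma)$. Here

$$
\Gamma_{ij}(\gamma)=\int_0^1dz\Big[z^\gamma P_{ij}-\delta_{ij}\,z\sum_l P_{il}\Big]
$$

is the timelike DGLAP matrix. With $S=\psi(\gamma+2)-\psi(1)$, where $\psi$ is the digamma function, its entries are

$$
\Gamma_{qq}=C_F\Big[\frac32+\frac1{(\gamma+1)(\gamma+2)}-2S\Big],\qquad
\Gamma_{qg}=\frac{C_F(\gamma^2+3\gamma+4)}{\gamma(\gamma+1)(\gamma+2)},
$$

$$
\Gamma_{gq}=\frac{n_f(\gamma^2+3\gamma+4)}{(\gamma+1)(\gamma+2)(\gamma+3)},\qquad
\Gamma_{gg}=2C_A\Big[\frac1{\gamma(\gamma+1)}+\frac1{(\gamma+2)(\gamma+3)}-S\Big]+b .
$$

Its larger eigenvalue $\lambda(\gamma)$ has the positive eigenvector $v=(X,1)$, where

$$
\boxed{X(\gamma)=\frac{2\Gamma_{qg}}{\Gamma_{gg}-\Gamma_{qq}+\Delta}},\qquad
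\Delta=\sqrt{(\Gamma_{gg}-\Gamma_{qq})^2+4\Gamma_{qg}\Gamma_{gq}}\,. \tag{4}
$$

The other eigenvalue is $\lambda-\Delta$, with eigenvector $(X_-,1)$ and $X_-=X-\Delta/\Gamma_{gq}$. Every entry of $\Gamma$ decreases with $\gamma$, and the off-diagonal entries are positive. Hence $\lambda$ decreases strictly, from $+\infty$ at $\gamma=0$ to $0$ at $\gamma=1$.

We will also need

$$
V_x(z)=P_{gg}+xP_{gq}-P_{qq}-\frac{P_{qg}}x,\qquad
B(\gamma)=\int_0^{1/2}dz\,z^\gamma\,V_{X(\gamma)}(z). \tag{5}
$$

**Lemma.** *$X$ increases strictly from $X(0)=4/9$ to $X(1)=1$, with $X'(0)=\frac2{27}\left(1+\frac{n_f}{27}\right)$. Moreover $B(\gamma)>0$ for $0<\gamma\le1$.*

*Proof.* $V_x$ increases with $x$ and with $n_f$. Evaluating it at $x=4/9$ and $n_f=3$ gives

$$
V_x(z)\ge5z+\frac{10z^3}{3(1-z)}>0\qquad\text{for }x\ge4/9. \tag{6}
$$

$X$ is the positive root of $F(x,\gamma)=\Gamma_{qg}+(\Gamma_{qq}-\Gamma_{gg})x-\Gamma_{gq}x^2$. The function $\gamma F$ is analytic at $\gamma=0$, where it equals $2C_F-2C_Ax$. Also $F(4/9,0^+)=\frac49(1+n_f/27)$. Thus $X$ is analytic at $0$, with the stated value and slope.

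By Eq. (6), for $x\ge4/9$,

$$
\partial_\gamma F=x\int_0^1dz\,z^\gamma\ln(1/z)\,V_x(z)>0 .
$$

Hence $F(4/9,\gamma)>0$, so $X>4/9$ and $B>0$. Since $\partial_xF=-\Delta$ at the root, $X'>0$. Momentum conservation gives $X(1)=1$. ∎

For $n_f=5$, Eqs. (4) and (5) give:

| $\gamma$ | $0^+$ | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $X$ | 0.444 | 0.485 | 0.572 | 0.732 | 1 |
| $B$ | 2.19 | 2.31 | 2.25 | 2.08 | 1.83 |

As a check, $X'(0)/X(0)=\frac16(1+n_f/27)$ is the known coefficient of the first correction to the multiplicity ratio [17].

## 4. The Breaking of Casimir Scaling

### 4.1 Fixed coupling

**Result 1.** *Let $a$ be fixed and $\theta_c=0$. Let $\gamma\in(\sigma,1)$ be the unique root of*

$$
\gamma-\sigma=\kappa a\,\lambda(\gamma). \tag{7}
$$

*Then $\varepsilon_i\asymp E^\gamma\theta^{a\lambda}$ in $\mathcal D$, and there are $\mathcal A,\eta>0$ such that*

$$
\varepsilon_i(E,R)=\mathcal A\,v_i\,E^\gamma\left[1+O(E^{-\eta})\right],\qquad x(E)=X(\gamma)+O(E^{-\eta}). \tag{8}
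$$

*Proof.* First take $e_i=c_i\omega^\sigma$ exactly, and put $u=\ln(E/\omega_0)+y/\kappa$. A splitting is resolved when $z_<>e^{-u}$. The solution has the form $\varepsilon_i=E^\sigma e^{(\gamma-\sigma)u}h_i(u)$, where $h(0)=c$ and

$$
\frac{h_i'}{\kappa a}+\lambda h_i=\sum_j\int_{z_<>e^{-u}}\!dz\,P_{ij}\left[z^\gamma h_j(u+\ln z)-z\,h_i(u)\right]. \tag{9}
$$

*Bounds.* The constant vector $v$ satisfies Eq. (9) up to the omitted part of the integral, which is $O(e^{-\gamma u})$. For large $K$, the functions $v\exp(\pm K\int_0^ue^{-\gamma u'}du')$ are therefore a supersolution and a subsolution. Their monotonicity gives the shifted terms the required sign. By comparison, $h_i\asymp1$.

The derivative is also bounded. In Eq. (9), the region $1-z<\zeta$ contributes $\lesssim\zeta\,(1+\sup_{[0,u]}|h'|)$, and the rest is bounded by a constant depending on $\zeta$. Taking $\zeta$ small bounds $h'$ uniformly.

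*Convergence.* We use the Laplace method of renewal theory. Extend $h$ to $u<0$ as $ce^u$. Let $r(u)$ be the left side of Eq. (9) minus its right side, with the integral now taken over all $0<z<1$.

Since $h$ is bounded and Lipschitz, $r=O(e^{-\gamma u})$ for $u>0$. For $u<0$ we have $r=O(e^u)$. So $\hat r(s)=\int_{\mathbb R}e^{-su}r\,du$ is analytic for $-\gamma<\operatorname{Re}s<1$. It is bounded on closed substrips and square integrable on vertical lines. For $0<\operatorname{Re}s<1$,

$$
M(s)\hat h(s)=\hat r(s),\qquad M(s)=\frac s{\kappa a}+\lambda-\Gamma(\gamma+s).
$$

For $\operatorname{Re}s\ge0$, $s\ne0$ and $j\ne i$, the integral representation of $\Gamma$ gives

$$
v_i\operatorname{Re}M_{ii}(s)>v_i\left[\lambda-\Gamma_{ii}(\gamma)\right]=\Gamma_{ij}(\gamma)\,v_j\ge|M_{ij}(s)|\,v_j .
$$

Thus $M(s)$ is invertible there. In vertical strips $\Gamma=O(\ln|s|)$, so $M^{-1}=O(1/|s|)$ at large $|\operatorname{Im}s|$. For some $\eta\in(0,\gamma)$, the only singularity of $\hat h$ in $-\eta\le\operatorname{Re}s\le1/2$ is therefore a pole at $s=0$.

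The inversion integral converges absolutely by the Cauchy–Schwarz inequality. Shifting it to $\operatorname{Re}s=-\eta$ shows that $h$ is a polynomial in $u$ plus $O(e^{-\eta u})$. Since $h\asymp1$, the polynomial is a positive constant vector $h_\infty$ and the pole is simple. Regularity of $\hat r$ then requires $M(0)h_\infty=0$, so $h_\infty\propto v$.

*General $e_i$.* The two-sided bound follows by comparison, since $e_i\asymp\omega^\sigma$ for $\omega\ge\omega_*$. The contribution of the $O(\omega^{\sigma-\rho})$ term is bounded by a pure-power solution with $\sigma$ replaced by $\sigma-\rho$. The bounds above also hold when this power is negative, and Eq. (7) gives that solution a strictly smaller exponent. ∎

The limit does not depend on $c_q/c_g$. Media with very different single-parton colour factors have the same plateau if their jet energy losses grow equally fast. This offers an explanation for the similarity between JEWEL and the hybrid model noted in [2].

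### 4.2 Running coupling

Let $\ell=\ell(E)=1+\ln(E/\omega_*)$. If $\kappa<1$ or $\theta_c>0$, the running coupling obeys $a(E\theta)\asymp1/\ell$ in $\mathcal D$. For a resolved splitting,

$$
\frac{\ell(E)}{\ell(zE)}\le1+|\ln z|,\qquad
|a(z_<E\theta)-a(E\theta)|\lesssim\frac{(1+|\ln z_<|)^2}{\ell^2}. \tag{10}
$$

The first bound uses $\ell(zE)\ge1$. The second follows because $1/a$ is Lipschitz in $\ln k_T$.

**Result 2.** *Let the coupling run, with $\theta_c=0$, $\kappa<1$ and $\sigma>0$. Then $\varepsilon_i\asymp E^\sigma$ and $x(E)=x_\infty+O(1/\ell)$, where*

$$
\frac{x_\infty-X}{x_\infty-X_-}=(1-\kappa)^{\Delta/b}\;\frac{c_q/c_g-X}{c_q/c_g-X_-}, \tag{11}
$$

*and $X$, $X_-$ and $\Delta$ are evaluated at $\gamma=\sigma$.*

*Proof.* Define

$$
\tau(E,\theta)=\int_{E\theta_r(E)}^{E\theta}a(k_T)\frac{dk_T}{k_T},\qquad \phi=E^\sigma e^{\tau\Gamma(\sigma)}c .
$$

In $\mathcal D$, $\tau$ is bounded and $|E\partial_E\tau|\lesssim1/\ell$. Also $\tau(E,R)=-b^{-1}\ln(1-\kappa)+O(1/\ell)$.

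Insert $\phi$ in Eq. (3). By Eq. (10), replacing $\tau(zE,\theta)$ by $\tau(E,\theta)$ and $a(z_<E\theta)$ by $a(E\theta)$ costs $O(E^\sigma/\ell^2)$. Restoring the unresolved range of $z$ costs $O(E^\sigma e^{-\sigma u}/\ell)$. What remains is $a(E\theta)\Gamma\phi=\partial_y\phi$. Hence

$$
|(\partial_y-L)\phi|\lesssim E^\sigma\left(\ell^{-2}+\ell^{-1}e^{-\sigma u}\right). \tag{12}
$$

Now take the flavour-independent function

$$
\chi=\frac{E^\sigma}{\ell}\,(2-e^{-\sigma u})\,e^{Ku/\ell}.
$$

The difference $\ell-u\ge1$ depends only on $\theta$, so the last two factors are bounded and increase with $E$. Therefore $\chi(zE,\theta)\le z^\sigma(1+|\ln z|)\chi(E,\theta)$. This gives $L\chi\le K_0\chi/\ell$, with $K_0$ independent of $K$. On the other hand,

$$
\kappa\,\partial_y\chi\ge K\chi/\ell+\sigma E^\sigma e^{-\sigma u}/\ell .
$$

For $K=\kappa(K_0+1)$, a multiple of $(\partial_y-L)\chi$ dominates Eq. (12). At $u=0$, a multiple of $\chi$ dominates $|e-\phi|=O(E^{\sigma-\rho})$. By comparison, $\varepsilon=\phi+O(E^\sigma/\ell)$. Expanding $c$ in the two eigenvectors of $\Gamma(\sigma)$ gives Eq. (11). ∎

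A non-Casimir plateau thus survives asymptotic freedom. In a thick weakly coupled medium, $\sigma=1/2$ and $\kappa=3/4$. For $n_f=5$ the factor $(1-\kappa)^{\Delta/b}$ is then only $0.048$. Single-parton ratios of $0.444$ and $0.763$ become $x_\infty=0.566$ and $0.581$, both within 2% of $X(1/2)$.

### 4.3 Colour coherence

In a finite medium $\theta_c>0$. Equation (2) is unaffected for $E\le2\omega_c$, where $\omega_c=\omega_0\theta_c^{-1/\kappa}$, so the previous results describe the window $\omega_*\ll E\le2\omega_c$. Far above this window the behaviour changes.

**Result 3.** *Let the coupling run and $\theta_c>0$. Suppose that for large $\omega$ the $e_i(\omega)$ are constant, in the ratio $C_F:C_A$. Define the local exponent $\gamma(E)=\partial\ln\varepsilon_g(E,R)/\partial\ln E$. For every $\delta>0$, as $E\to\infty$,*

$$
x(E)=X(\gamma(E))+O(\ell^{-2+\delta}),\qquad \ell^{-1-\delta}\lesssim\gamma(E)\lesssim\ell^{-1+\delta}. \tag{13}
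$$

*Proof.* The range of $y$ is now bounded. Fix a small $\delta>0$. From Eq. (2),

$$
L\ell^\delta\le\text{const}\int_1^\ell d\ell'\,\ell'^{\,\delta-1}\lesssim\ell^\delta .
$$

So $\ell^\delta\theta^K$ is a supersolution for large $K$. A positive constant is a subsolution. Hence $1\lesssim\varepsilon_i\lesssim\ell^\delta$.

*The slope.* Write $\dot\varepsilon=E\partial_E\varepsilon$ and $p_{ij}=zP_{ij}$, which is smooth on $[0,1/2]$. Differentiating Eq. (2) at fixed $\omega=zE$ gives $\partial_y\dot\varepsilon=H\dot\varepsilon+\Sigma$, where

$$
(Hf)_i=\sum_j\int_0^{1/2}\!dz\,A(zE,\theta)P_{ij}\Big[\frac{f_k((1-z)E)}{1-z}-f_i(E)\Big],
$$

$$
\Sigma_i=\sum_j\Big[A(E/2,\theta)\,p_{ij}(\tfrac12)G_{ij}(\tfrac12)-\int_0^{1/2}\!dz\,A(zE,\theta)\,p_{ij}'(z)G_{ij}(z)\Big].
$$

The comparison principle also holds for $H$, and $H\ell^{-m}\lesssim\ell^{-m}$ for $m>0$. Using the supersolution $\ell^{-m}\theta^K$, we see that a source and initial value of order $\ell^{-m}$ produce a solution of order $\ell^{-m}$. The initial value of $\dot\varepsilon$ vanishes at large $E$, and $\Sigma=O(\ell^{\delta-1})$. Thus $\dot\varepsilon=O(\ell^{\delta-1})$.

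This bound and Eq. (10) allow us to evaluate every $\varepsilon$ in $\Sigma$ at energy $E$, and to replace $A$ by $a=a(E\theta)$, with error $O(\ell^{\delta-2})$. The veto removes only $z<\omega_c/E$, which is within this error. Since $p_{iq}(0)=0$ and $p_{ig}(0)=2C_i$, where $C_q=C_F$ and $C_g=C_A$,

$$
\Sigma_i=2C_i\,a\,\varepsilon_g+O(\ell^{\delta-2}).
$$

Let $J=\int_{\theta_r(E)}^\theta a(E\theta')\,\varepsilon_g(E,\theta')\,d\theta'/\theta'$. Then $J=O(\ell^{\delta-1})$ and $\dot J=O(\ell^{\delta-2})$, so $H$ maps the vector $2C_iJ$ to $O(\ell^{\delta-2})$. Comparison gives

$$
\dot\varepsilon_i=2C_iJ+O(\ell^{\delta-2}). \tag{14}
$$

*The ratio.* In the equation for $d=\varepsilon_q-\frac49\varepsilon_g$, the $1/z$ poles multiplying $\varepsilon_g(zE)$ cancel. The same replacements are therefore allowed. We use

$$
\int_0^{1/2}dz\,\big(P_{qq}+P_{qg}-\tfrac49P_{gg}\big)=\frac49,\qquad \int_0^{1/2}dz\,P_{gq}=\frac{n_f}3,
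$$

and obtain

$$
\partial_yd=a\Big[\frac49\Big(1+\frac{n_f}{27}\Big)\varepsilon_g-\frac{8n_f}{27}\,d\Big]+O(\ell^{\delta-2}).
$$

At large $E$, $d$ vanishes at $\theta_c$. Hence $d=O(\ell^{\delta-1})$, and the term $ad$ can be absorbed in the error. Integrating and using Eq. (14) gives

$$
d=X'(0)\,\dot\varepsilon_g+O(\ell^{\delta-2}).
$$

At $\theta=R$ we have $\ell^{-1}\lesssim J\lesssim\ell^{\delta-1}$, which gives the bounds on $\gamma(E)$. Dividing by $\varepsilon_g$ and expanding $X$ about zero gives Eq. (13) with error $O(\ell^{2\delta-2})$. Since $\delta$ is arbitrary, the result follows. ∎

In such a medium the plateau is temporary. The ratio tends to $4/9$ from above, and its leading deviation is still fixed by the energy dependence of the loss.

### 4.4 The leading jet

In [1], jets are labelled by the flavour and energy of the initial parton, and the leading jet is measured. We treat the radiation between an initial angle $R_0\sim1$ and $R$ as a vacuum cascade, as in [9, 14].

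This cascade produces jets with flavours $j_n$ and energy fractions $z_1\ge z_2\ge\dots$, where $z_1>z_2$ with probability one. At leading-logarithmic accuracy, their distribution depends only on the initial flavour $i$ and on $t=\int_R^{R_0}a\,d\theta/\theta$ [14]. Jet $n$ then loses a random energy $\xi_n$ with mean $\varepsilon_{j_n}(z_nE,R)$. The observable of [1] is

$$
x_R=\frac{\Delta p_q}{\Delta p_g},\qquad \Delta p_i=\Big\langle z_1E-\max_n\,(z_nE-\xi_n)\Big\rangle_i .
$$

Quenching may change which jet leads, and this definition includes that effect.

**Result 4.** *Under the hypotheses of Result 1, for every $t$,*

$$
\lim_{E\to\infty}x_R=\frac{\langle z_1^\gamma v_{j_1}\rangle_q}{\langle z_1^\gamma v_{j_1}\rangle_g}, \tag{15}
$$

*where the averages are taken in the vacuum cascade. For small $t$,*

$$
\boxed{\lim_{E\to\infty}x_R=X(\gamma)\left[1+B(\gamma)\,t+o(t)\right]},\qquad B(\gamma)>0. \tag{16}
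$$

*Proof.* We first bound the fluctuations of the loss $\xi$ of one jet. By independence, $\langle\xi^2\rangle_i$ obeys Eq. (2) with the additional source

$$
2\sum_j\int_0^{1/2}dz\,A\,P_{ij}\,\varepsilon_j(zE)\,\varepsilon_k((1-z)E)\lesssim\Phi^2,\qquad \Phi=E^\gamma\theta^{a\lambda}.
$$

Its initial value is at most $\omega\,e_i(\omega)$. The energies of the final partons sum to $E$, so the homogeneous part of the solution is $O(E^{1+\sigma})$. Since $\Phi$ increases with $E$,

$$
(\partial_y-L)(\Phi\varepsilon)\ge a\lambda\,\Phi\varepsilon\gtrsim\Phi^2 .
$$

The source therefore contributes $O(E^{2\gamma})$. As $\sigma<\gamma<1$, we conclude that $\langle\xi^2\rangle=o(E^{1+\gamma})$.

Now fix the $z_n$ and $j_n$. The shift of the leading energy lies between $\min\{\xi_1,(z_1-z_2)E\}$ and $\xi_1$. These differ by at most $\xi_1^2/[(z_1-z_2)E]$, whose mean is $o(E^\gamma)$.

By Result 1, the conditional mean shift divided by $E^\gamma$ tends to $\mathcal A z_1^\gamma v_{j_1}$. It is uniformly bounded, because $\varepsilon_j(\omega,R)\lesssim\omega^\gamma$ for all $\omega$. Dominated convergence gives Eq. (15).

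For small $t$, follow the harder daughter at each splitting. This line is the leading jet whenever it retains more than half the energy. No single splitting takes it below one half, so the exceptions have probability $o(t)$. Hence

$$
\begin{aligned}
\langle z_1^\gamma v_{j_1}\rangle_i&=v_i+t\sum_j\int_0^{1/2}dz\,P_{ij}\left[(1-z)^\gamma v_k-v_i\right]+o(t)\\
&=(1+\lambda t)\,v_i-t\sum_jv_j\int_0^{1/2}dz\,z^\gamma P_{ij}+o(t),
\end{aligned}
$$

where the second line uses $\Gamma v=\lambda v$. Taking the ratio gives Eq. (16), and the Lemma gives its sign. ∎

### 4.5 Comparison with published results

The following comparisons apply asymptotic formulas at LHC energies, so they are only indicative.

**Radius dependence.** $B$ varies little with $\gamma$, so the relative $R$ dependence is nearly independent of the medium. We take $B=2.25$ and $\alpha_s=0.118$, as appropriate for $p_TR\sim100$ GeV. To first order,

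$$
x_R=x_{0.5}\left[1+B\,\frac{\alpha_s}{\pi}\ln\frac{0.5}R\right].
$$

| $R$ | 0.5 | 0.4 | 0.3 | 0.2 |
|---|---|---|---|---|
| Eq. (16) | input | 0.681 | 0.697 | 0.720 |
| JEWEL [1] | 0.668(16) | 0.679(18) | 0.696(21) | 0.732(27) |

Over the tabulated range of $B$, the last prediction moves only between $0.710$ and $0.721$. With $R_0=1$, the JEWEL normalisation corresponds to $\gamma\approx0.6$. We have not checked this exponent against the generator.

The trend is not seen in every study. The hybrid-model sample of [2], which includes initial-state radiation, has the opposite ordering at high $p_T$. The differently defined ratio of [3] is flat in $R$.

**Height of the plateau.** Spousta [4] fitted the exponent and the gluon-to-quark factor to inclusive jet data as independent parameters, finding $0.52\pm0.02$ and $1.78\pm0.12$. Equation (4) predicts the second from the first:

$$
1/X(0.52\pm0.02)=1.72\pm0.03 .
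$$

The quoted error reflects only that of the exponent. A later fit including fluctuations [5] prefers an exponent of $0.27\pm0.03$ and does not constrain the colour factor. For that exponent we predict about $2.0$.

## 5. Conclusions

We have derived the plateau observed in [1]. At fixed coupling its height is $X(\gamma)$, which is set by the vacuum splitting functions and the growth exponent of the energy loss. It lies above $C_F/C_A$ because $\gamma>0$. Leading-jet selection multiplies it, at first order, by $1+B(\gamma)(\alpha_s/\pi)\ln(R_0/R)$. This reproduces the sign and size of the radius dependence found in [1].

With running coupling, the plateau persists at the value in Eq. (11) if the parton loss keeps growing as a power of energy. It ends if the medium has a coherence angle and the parton loss saturates. Within this framework, the exponent and the colour factor in parametrisations such as [4, 5] are not independent parameters.

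These results are exact consequences of Eq. (2), which is a collinear approximation with independent parton losses. They do not include next-to-leading splitting functions or interference between resolved partons. We have not estimated the constants in the error terms. For running coupling with $\theta_c=0$, the endpoint cases $\sigma=0$ and $\kappa=1$ are not covered by our proofs.
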